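# A short proof of the classification of quaternary one-class spinor genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earnest and Haensch proved that Watson's form of discriminant 729 is the only primitive positive definite quaternary form whose spinor genus has one class while its genus has more than one. Their proof relies on the classification of one-class genera, the mass formula and computer enumeration. We give a short proof that uses none of these.

## 1. Introduction

Equivalence of forms means equivalence under $GL_4(\mathbb Z)$. Put

$$f_0=x^2+xy+7y^2+3z^2+3zw+3w^2 .$$

**Theorem** (Earnest–Haensch [2, Theorem 1.1]). *Let $f$ be a primitive integral positive definite quaternary quadratic form whose spinor genus and class coincide. Then either the genus and class of $f$ coincide, or $f$ is equivalent to $f_0$.*

**Previous work.** Watson [11, p. 114] observed that $f_0$ really is an exception. Parks showed in 1974 that it is the only exception among norm forms of quaternion orders (see [2, §1.1]). Earnest and Hsia [4] showed that there are no exceptions in five or more variables.

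The only proof of the Theorem that I know of is the one in [2]. It uses the Lorch–Kirschmer list of 481 quaternary one-class genera [8], the mass formula, the determination of dyadic spinor norm groups [3], Nipp's tables [9], and further computations in Magma and Sage.

**What is new.** The proof below uses only textbook facts, listed in §2, and can be checked by hand. It needs no table, no mass formula, no class number of any particular form, and no determination of the spinor norm groups of lattices. It has three steps.

1. If the genus has several spinor genera, a quadratic character is constant on the norms of the local reflection vectors. If this character ramifies at an odd prime $p$, a nearby lattice has an automorphism of order $p$. It follows that the character ramifies only at 2 or only at 3 (§3).
2. A local–global principle for vectors, applied to a few integers up to 35, excludes the prime 2 (§5).
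3. At the prime 3, the same principle and the Cauchy–Schwarz inequality construct $f_0$ (§6).

The three preliminary lemmas adapt classical ideas and are proved in full. Lemma 1 is a version of the transformations of Watson [12] and Gerstein [5], which are also used in [2, 4]. Lemma 2 is the standard argument for representation in codimension three [6, 7]. Lemma 3 is a dual form of the idelic count of spinor genera [10, §102]. Letting an automorphism group act on the fibre of a Watson transformation, as in §3, is also a known device; see [1].

## 2. Preliminaries

Let $(V,Q)$ be a positive definite rational quadratic space of dimension 4, with $Q(x)=B(x,x)$. We call $Q(x)$ the *norm* of $x$. Let $\tau_x$ be the reflection in $x$, and let $\theta$ be the spinor norm, so that $\theta(\tau_x)=Q(x)$ modulo squares. Let $O'(V_p)$ be the kernel of $\theta$ on $SO(V_p)$.

A lattice on $V$ is determined by its localizations, and finitely many of these may be changed at will. By the definition of the spinor genus, $\operatorname{spn}L=\operatorname{cls}L$ means:

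> $(\star)$ If $\sigma_p\in O'(V_p)$ for all $p$, and $\sigma_p=1$ for almost all $p$, then there is $\gamma\in O(V)$ with $\gamma^{-1}\sigma_p\in O(L_p)$ for all $p$.

Besides Witt's theorem, we use the following facts from [10, §§66, 82, 91–93].

**(F1)** A $\mathbb Z_p$-lattice is an orthogonal sum of *blocks*. A block is a line or, when $p=2$, an *even plane*, meaning a binary lattice with form $c\,st$ or $c(s^2+st+t^2)$. Each block is $p^e$-modular for some $e$, its *exponent*. The exponent is $\operatorname{ord}Q(x)$ for a line $\mathbb Z_px$, and $\operatorname{ord}c-1$ for an even plane. The exponents, counted with rank, are invariants of the lattice. A $p^e$-modular sublattice $J$ of $X$ with $B(J,X)\subseteq p^e\mathbb Z_p$ is an orthogonal summand of $X$.

**(F2)** For odd $p$, a unimodular $\mathbb Z_p$-lattice of rank at least 2 represents every unit. One of rank at least 3 contains a hyperbolic plane, and so represents every element of $\mathbb Z_p$ primitively. The forms $st$ and $s^2+st+t^2$ represent every 2-adic unit.

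**(F3)** The space $V$ represents every positive rational number.

**(F4)** On a nondegenerate ternary space over $\mathbb Q_p$, every square class is the spinor norm of a rotation.

A *root* of $L_p$ is a nonzero $r\in L_p$ with $2B(r,L_p)\subseteq Q(r)\mathbb Z_p$. Then $\tau_r\in O(L_p)$. In any orthogonal summand of $L_p$, a vector whose norm has least valuation is a root.

**Lemma 1.** *Let $L$ and $M$ be lattices on $V$. Suppose that for each $p$ there is a splitting $L_p=\perp_i J_i$ into blocks of exponents $e_i$ such that $M_p=\perp_i p^{k_i}J_i$, and that the new exponents $e_i'=e_i+2k_i$ satisfy*

$$|e_i'-e_j'|\le |e_i-e_j|\quad\text{for all } i,j.$$

*Then $O(L_p)\subseteq O(M_p)$ for all $p$. In particular, if $L$ satisfies $(\star)$, so does $M$.*

*Proof.* Let $g\in O(L_p)$ and $x\in J_j$, and let $y$ be the $J_i$-component of $gx$. Then $B(y,J_i)\subseteq B(gx,L_p)\subseteq p^{e_j}\mathbb Z_p$, so $y\in p^{\max(0,\,e_j-e_i)}J_i$. Also

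$$2(k_i-k_j)=(e_i'-e_j')+(e_j-e_i)\le 2\max(0,e_j-e_i).$$

Hence $p^{k_j}y\in p^{k_i}J_i$, and $g$ preserves $M_p$. ∎

**Lemma 2.** *Suppose $L$ satisfies $(\star)$, and let $a\in\mathbb Q_{>0}$. For each $p$ let $y_p\in V_p$ have norm $a$, with $y_p\in L_p$ for almost all $p$. Then there is $v\in V$ with $v\in O(L_p)y_p$ for every $p$.*

*Proof.* Choose $w\in V$ of norm $a$. For almost all $p$, the lattice $L_p$ is unimodular and contains $w$ and $y_p$, and $Q(w+y_p)+Q(w-y_p)=4a$ is a unit. Then one of $w\pm y_p$ is a root, and its reflection sends $y_p$ to $\mp w$. So $w\in O(L_p)y_p$, and we put $\sigma_p=1$.

For each remaining $p$, Witt's theorem gives $\sigma_p\in O(V_p)$ with $\sigma_py_p=w$. By (F4), we can compose it with an isometry of $w^\perp$ so that $\sigma_p\in O'(V_p)$. Take $\gamma$ from $(\star)$ and put $v=\gamma^{-1}w$. ∎

A character of $\mathbb Q_p^\times$ is *ramified* if it is nontrivial on $\mathbb Z_p^\times$.

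**Lemma 3.** *If $\operatorname{gen}L\ne\operatorname{spn}L$, there are characters $\chi_p:\mathbb Q_p^\times\to\{\pm1\}$ and signs $\varepsilon_p$ such that:*

1. *the set of $p$ with $\chi_p$ ramified is finite and nonempty, and $\prod_p\chi_p(a)=1$ for all $a\in\mathbb Q_{>0}$;*
2. *$\chi_p(Q(r))=\varepsilon_p$ for every root $r$ of $L_p$;*
3. *almost all $\varepsilon_p$ equal 1, and $\prod_p\varepsilon_p=1$.*

*Proof.* Choose a root $r_p$ of each $L_p$, of unit norm for almost all $p$. Let $I$ be the group of finite ideles. Let $H$ be the subgroup generated by $\mathbb Q_{>0}$, the idele $b=(Q(r_p))_p$, and the ideles whose $p$-component lies in $\theta(SO(L_p))$ for every $p$. Then $H$ contains all squares. By (F2), $\theta(SO(L_p))\supseteq\mathbb Z_p^\times$ for almost all $p$.

Suppose $H=I$, and let $N\in\operatorname{gen}L$. Since $O(L_p)$ contains a reflection, we can write $N_p=\sigma_pL_p$ with $\sigma_p\in SO(V_p)$, almost all equal to 1. Modulo squares, write

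$$(\theta(\sigma_p))_p=a\,b^i\,(\theta(\rho_p))_p,\qquad a\in\mathbb Q_{>0},\quad i\in\{0,1\},\quad \rho_p\in SO(L_p).$$

By (F3), some product $\gamma\in O(V)$ of one or two reflections has determinant $(-1)^i$ and spinor norm $a$. Then $\gamma^{-1}\sigma_p\tau_{r_p}^i\rho_p$ lies in $O'(V_p)$ and maps $L_p$ to $\gamma^{-1}N_p$. Thus every $N\in\operatorname{gen}L$ lies in $\operatorname{spn}L$, contrary to hypothesis.

So there is a nontrivial character $\chi=\prod_p\chi_p$ of $I/H$. Some $\chi_p$ is ramified, because $I=\mathbb Q_{>0}\prod_p\mathbb Z_p^\times$. Put $\varepsilon_p=\chi_p(Q(r_p))$. Then (2) holds because $\tau_r\tau_{r_p}\in SO(L_p)$, and (3) holds because $b\in H$. ∎

**From now on, $L$ satisfies $(\star)$ and $\operatorname{gen}L\neq\operatorname{cls}L$.** We fix $\chi_p$ and $\varepsilon_p$ as in Lemma 3. It suffices to show that the form of $L$ is a rational multiple of a form equivalent to $f_0$.

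## 3. Only one prime ramifies

Let $N$ be a lattice on $V$ and let $p$ be odd. Suppose $N_p$ has an orthogonal basis $x_1,\dots,x_4$ with exponents $0=e_1<e_2<e_3<e_4$. Define lattices $N^+$, $N^-$ and $N^{(t)}$, for $t$ modulo $p$, which agree with $N$ away from $p$ and satisfy

$$N_p^+=N_p+\mathbb Z_p\frac{x_4}{p},\qquad N_p^-=\operatorname{span}_{\mathbb Z_p}(px_1,x_2,x_3,x_4),\qquad N_p^{(t)}=N_p^-+\mathbb Z_p\Big(x_1+t\frac{x_4}{p}\Big).$$

Thus $N^{(0)}=N$.

**Proposition 4.** *If $N$ satisfies $(\star)$, then the lattices $N^{(t)}$ are all isometric, $p=3$, and $N_2$ has an even plane as an orthogonal summand.*

*Proof.* We have $N^+/N^-\cong\mathbb F_p^2$, and $p\mid Q(x_4/p)$ since $e_4\ge3$. So the $N^{(t)}$ are exactly the lattices strictly between $N^-$ and $N^+$ that contain a vector whose norm is a $p$-adic unit. Hence the finite group $\Gamma=O(N^+)\cap O(N^-)$ permutes them.

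Let $s\in\mathbb Z$, $r=x_1+sx_4/p$ and $\sigma=\tau_r\tau_{x_1}$. Since $Q(r)\equiv Q(x_1)\pmod p$, we have $\sigma\in O'(V_p)$. Both reflections preserve $N_p^+$. They also preserve $N_p^-$, because $r$ and $x_1$ pair with $N_p^-$ into $p\mathbb Z_p$. Finally,

$$\sigma x_1=-x_1+\frac{2Q(x_1)}{Q(r)}\,r\equiv x_1+2s\frac{x_4}{p}\pmod{N_p^-},$$

so $\sigma N_p=N_p^{(2s)}$. By $(\star)$ there is $\gamma\in O(V)$ with $\gamma N=N^{(2s)}$ and $\gamma\in\sigma O(N_p)$. Lemma 1 shows that $O(N_p)$ preserves $N_p^\pm$, so $\gamma\in\Gamma$.

Thus $\Gamma$ is transitive on the $p$ lattices $N^{(t)}$, and so contains an element $g$ of order $p$. As $\dim V=4$, this forces $p\le5$.

If $p=5$, then $g$ makes $V_5$ a one-dimensional space over $\mathbb Q_5(\zeta_5)$. The $g$-stable $\mathbb Z_5$-lattices are then fractional ideals of a discrete valuation ring, so they are totally ordered by inclusion. Both $N_5^+$ and $\{x: B(x,N_5^+)\subseteq5\mathbb Z_5\}$ are $g$-stable. But $x_1$ lies only in the first and $x_3/5$ lies only in the second. Hence $p=3$.

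Now $(1+g+g^2)/3$ is an orthogonal projection preserving $N_2$. Its kernel $X$ in $N_2$ is therefore a nonzero orthogonal summand. Choose $x\in X$ whose norm $c$ has least valuation. Since $Q(x+gx)=Q(g^2x)=c$, the vectors $x$ and $-gx$ span a plane with form $c(s^2+st+t^2)$. This plane splits $X$, because $2B(X,X)\subseteq c\mathbb Z_2$. ∎

**Corollary 5.** *Exactly one $\chi_p$ is ramified. Either $p=2$ and $L_2$ has an orthogonal basis, or $p=3$, $L_3$ has four distinct exponents, and $L_2$ has an even plane as an orthogonal summand.*

*Proof.* By (F2), an even plane splitting $L_2$ contains roots whose norms fill a coset of $\mathbb Z_2^\times$. For odd $p$, the same holds for a sum of two blocks of $L_p$ of equal exponent. By Lemma 3(2), neither can occur at a ramified prime.

So if $\chi_2$ is ramified, $L_2$ has no even plane as a summand. If $\chi_p$ is ramified for an odd $p$, then Proposition 4 applies to $L$ after scaling $Q$. It gives $p=3$ and an even plane splitting $L_2$, so $\chi_2$ is unramified. ∎

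## 4. Simplifying the other primes

Let $p\in\{2,3\}$ be the ramified prime. By Lemma 3(1),

$$\chi_p(p)=1,\qquad \chi_q(q)=\chi_p(q)\quad\text{for primes } q\ne p .$$

Fix a splitting of each $L_q$ into blocks, with an even plane among the blocks of $L_2$ if $p=3$. Scaling $Q$ by $a\in\mathbb Q_{>0}$ replaces $\varepsilon_q$ by $\chi_q(a)\varepsilon_q$, and so preserves the conclusions of Lemma 3. We scale so that:

- the least exponent of $L_p$ is 0;
- for each odd $q\neq p$, at least two of the four exponents of $L_q$ are even;
- if $p=3$, all roots of $L_2$ have norms of even valuation.

The last condition can be met by Lemma 3(2), since in that case $\chi_2$ is unramified and $\chi_2(2)=\chi_3(2)=-1$.

For every $q\ne p$, the lattice $L_q$ now has a root whose norm has even valuation. Hence $\varepsilon_q=1$, and Lemma 3(3) gives $\varepsilon_p=1$.

Define a lattice $M$ as follows. Put $M_p=L_p$. For $q\ne p$, multiply each block of $L_q$ by the power of $q$ that brings its exponent into $\{0,1\}$ if $q$ is odd, and into $\{-1,0\}$ if $q=2$. Two new exponents differ by at most 1, and are equal if the old ones were. So Lemma 1 applies, and $M$ has the following properties.

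**(M1)** $O(L_q)\subseteq O(M_q)$ for all $q$, $M$ satisfies $(\star)$, and $Q(M)\subseteq\mathbb Z$.

**(M2)** For odd $q\ne p$, the lattice $M_q$ represents every element of $\mathbb Z_q$. It does so primitively if $\chi_p(q)=-1$.

**(M3)** $\chi_p(Q(r))=1$ for every root $r$ of $M_p$.

**(M4)** If $p=3$, the blocks of $M_2$ are lines of unit norm and even planes with $c$ a unit, and at least one plane occurs.

To see (M2), note that either $M_q$ has a unimodular summand of rank 3, or its exponents are $0,0,1,1$. In the second case (F2) shows that it represents all elements of valuation 0 or 1, and hence all elements. If $\chi_p(q)=-1$, then $\varepsilon_q=1$ forces all exponents of $L_q$ to be even, so $M_q$ is unimodular. Property (M4) follows from the third scaling condition, and it gives the integrality of $Q$ at 2 when $p=3$.

## 5. The case $p=2$ is impossible

Let $x_1,\dots,x_4$ be an orthogonal basis of $M_2$, with $Q(x_i)=2^{e_i}u_i$, where the $u_i$ are units and $0=e_1\le e_2\le e_3\le e_4$. Note that $B(M,M)\subseteq\mathbb Z$, so a vector of norm 1 splits $M$.

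The units in the kernel of $\chi_2$ are those congruent to 1 or $\delta$ modulo 8, for some $\delta\in\{3,5,7\}$. Since $\chi_2(2)=1$, property (M3) says:

> **(R)** The odd part of the norm of every root of $M_2$ is congruent to $1$ or $\delta$ modulo 8.

This applies to each $u_i$. When $i\neq j$ and $0\le e_j-e_i\le4$, it also applies to the following root.

| $e_j-e_i$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| root | $x_i+2x_j$ | $x_i+x_j$ | $x_i+x_j$ | $2x_i+x_j$ | $2x_i+x_j$ |
| odd part of norm | $u_i+4u_j$ | $u_i+2u_j$ | $u_i+4u_j$ | $u_i+2u_j$ | $u_i+4u_j$ |

We have $u_i+4u_j\equiv5u_i\pmod 8$ and $u_i+2u_j\not\equiv u_i\pmod4$. Hence, for $i\ne j$,

$$|e_i-e_j|\notin\{1,3\}\ \text{ if }\delta=5,\qquad |e_i-e_j|\notin\{0,2,4\}\ \text{ if }\delta\in\{3,7\}.\tag{5.1}$$

Put $\ell=3$ if $\delta=5$, and $\ell=5$ otherwise, so that $\chi_2(\ell)=-1$. Lemma 2 and (M2) give:

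> **(P)** $M$ represents every positive integer represented by $M_2$. If $M_2\cong\langle1\rangle\perp X$, then $M\cong\langle1\rangle\perp N$ with $N_2\cong X$, and $M$ represents $\ell^2$ primitively.

### 5.1. The case $\delta=5$

Here every $u_i\equiv1\pmod4$. We shall change $M$ at 2 by Lemma 1 and scale $Q$ by a power of 2, so that the least exponent is again 0. This preserves $(\star)$ and (M2), and hence (P). We do not use (R) after the change. Below, $K$ denotes a $\mathbb Z_2$-lattice with all exponents at least 4.

*Suppose $e_i=e_j$ for some $i\ne j$.* Then $x_i+x_j$ is a root, so (R) gives $u_i+u_j\equiv2\pmod8$. Thus $\langle u_i,u_j\rangle$ is isometric to $\langle1,1\rangle$ or $\langle5,5\rangle$. These two are isometric, since $5(s^2+t^2)=(2s+t)^2+(s-2t)^2$.

If a third exponent were $e_k=e_i+2-2m$ with $m\in\{0,1,2\}$, then $x_i+x_j+2^mx_k$ would be a root of norm $2^{e_i}(u_i+u_j+4u_k)$. The odd part of this norm is $3$ modulo 4, contrary to (R). With (5.1), this shows that the other two exponents differ from $e_i$ by at least 4.

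By Lemma 1 and scaling, we may replace each $e_k$ by $|e_k-e_i|$. Then $M_2\cong\langle1,1\rangle\perp K$. By (P), $M\cong\langle1\rangle\perp N$, where all norms in $N$ are squares modulo 16. Since $M$ represents 2, $N$ represents 1. So $M\cong\langle1,1\rangle\perp N'$, and $Q(N')\subseteq16\mathbb Z$ by the invariance of exponents. This lattice has no primitive vector of norm 9, contradicting (P).

*Suppose the exponents are distinct.* By (5.1), each gap $g_i=e_{i+1}-e_i$ is at least 2, and each odd gap is at least 5. Replace the exponents by

$$\begin{cases}(0,\ 2,\ 2+g_2,\ 2+g_2+g_3)&\text{if $g_1$ is even},\\ (5,\ 0,\ 2,\ 2+g_3)&\text{if $g_1$ is odd and $g_2$ is even},\\ (0,\ 5,\ 2,\ 2+g_3)&\text{if $g_1$ and $g_2$ are odd}.\end{cases}$$

Each consecutive difference keeps its parity and does not grow in absolute value, so Lemma 1 and scaling allow this.

Now $M_2\cong\langle u,4u'\rangle\perp K$ with $u\equiv u'\equiv1\pmod4$. One of $u$ and $u+4u'$ is a square, so we may assume $u=1$. By (P), $M\cong\langle1\rangle\perp N$, where all norms in $N$ are $0$, $4$ or $12$ modulo 16. A primitive vector of norm 9 in $M$ would require $N$ to represent 9, 8 or 5. This again contradicts (P).

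### 5.2. The cases $\delta=3$ and $\delta=7$

By (5.1), each of $e_2$ and $e_3-e_2$ is 1, 3 or at least 5, and their sum is not 2 or 4. Hence $e_3\ge6$.

After multiplying $x_1$ by a unit, we may assume $u_1\in\{1,\delta\}$. If $e_2=1$, then (R) shows that one of $x_1$ and $x_1+x_2$ has square norm, so we may choose the basis with $u_1=1$.

*Suppose $u_1=1$.* By (P), $M\cong\langle1\rangle\perp N$, where every norm in $N$ is congruent to $2^{e_2}u_2t^2$ modulo 64 for some $t$. So these norms have 2-adic valuation 1, 3 or at least 5, and those of valuation 3 are all congruent modulo 64.

Since $M$ represents 17, $N$ represents one of $17,16,13,8,1$, necessarily 8. Since $M$ represents 25 primitively, $N$ represents one of $25,24,21,16,9$, necessarily 24. But $8\not\equiv24\pmod{64}$, a contradiction.

*Suppose $u_1=\delta$ and $e_2\ge3$.* If $e_2=3$, then $u_1+2u_2\equiv1\pmod8$ by (R), so $M_2$ represents $n=4$. If $e_2\ge5$, we use instead that $M_2$ represents $n=\delta+8$. By (P), choose $v,y\in M$ with $Q(v)=\delta$ and $Q(y)=n$. Put

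$$z=\delta y-B(v,y)v,\qquad d=\delta n-B(v,y)^2\ge0 .$$

Then $z\perp v$ and $Q(z)=\delta d$. The orthogonal complement of $v$ in $M_2$ has exponents $e_2,e_3,e_4$. Hence $B(z,M_2)\subseteq2^{e_2}\mathbb Z_2$ and $2^{e_2}\mid d$. This leaves one value of $d$ in each case:

| | $e_2=3$ | $e_2\ge5$ |
|---|---|---|
| $\delta=3$ | $d=12-2^2=8$ | $d=33-1^2=32$ |
| $\delta=7$ | $d=28-2^2=24$ | $d=105-3^2=96$ |

In every case $\operatorname{ord}_2d=e_2$, so $z$ is a root and $\mathbb Z_2z$ splits $M_2$. If $\delta=7$, the odd part of $Q(z)$ is 21, contradicting (R).

If $\delta=3$, the lattice $P=\mathbb Zv+\mathbb Zy$ has determinant $d\in\{8,32\}$. It is unimodular at all odd primes, and $P_2=\mathbb Z_2v\perp\mathbb Z_2z$ splits $M_2$. So $M=P\perp P'$, and $Q(P')\subseteq64\mathbb Z$ because $e_3\geq 6$. By (P), $M$ represents 35, and therefore so does $P$. Completing the square gives integers $s,t$ with $105=s^2+8t^2$. But none of $105,97,73,33$ is a square.

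This excludes $p=2$.

## 6. The case $p=3$

### 6.1. The form of $M$ is $f_0$

By Corollary 5 and (M3), $M_3$ has an orthogonal basis $x_1,\dots,x_4$ with $Q(x_i)=3^{e_i}$ and $0=e_1<e_2<e_3<e_4$. Apply Lemma 2 to $M$ with $a=3^{e_i}$. At 3 use $x_i$, at 2 use a vector in an even plane from (M4), and at the other primes use (M2). We obtain $v_i\in M$, primitive in $M_3$, with

$$Q(v_i)=3^{e_i},\qquad 2B(v_i,M)=3^{e_i}\mathbb Z\qquad(i=1,\dots,4).\tag{6.1}$$

We use the lattices $M^+$, $M^-$ and $M^{(1)}$ of §3. Note that $Q(M^+)\subseteq\mathbb Z$, $Q(M^-)\subseteq3\mathbb Z$ and $[M^+:M]=3$.

By Proposition 4, $M^{(1)}\cong M$, so $M^{(1)}$ contains a vector $w$ of norm 1. Since $w\notin M^-$, we have $w\in\pm x_4/3+M_3$.

By (6.1), the first three coordinates of $v_4$ in the basis $(x_i)$ are divisible by 3, so the last is a unit. Hence $v_4/3\in M^+\setminus M$, and the integer $2B(w,v_4)$ has 3-adic valuation exactly $e_4-1$. By Cauchy–Schwarz,

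$$3^{e_4-1}\le|2B(w,v_4)|\le2\cdot3^{e_4/2}.$$

Therefore $e_4=3$, the exponents are $0,1,2,3$, and $2B(w,v_4)=9$ after changing the sign of $w$ if necessary.

Both $w$ and $v_4/3$ are nonzero in $M^+/M$. So $z=kw-v_4/3$ lies in $M$ for $k=1$ or $k=2$. By (6.1), $2B(z,v_4)=9k-18$ is divisible by 27, so $k=2$. It follows that

$$Q(z)=1,\qquad z\perp v_4,\qquad \tfrac12(z+v_4)=3w-z\in M .$$

Thus $M$ contains the lattice $P=\mathbb Zz+\mathbb Z\,\tfrac12(z+v_4)$, whose form is $s^2+st+7t^2$.

This lattice splits $M$. Away from 3, the form $2B$ is integral on $M$ and unimodular on $P$. At 3, the lattice $P_3=\mathbb Z_3z\perp\mathbb Z_3v_4$ splits $M_3$ by (6.1). Write $M=P\perp P'$. Since $P'_3$ has exponents 1 and 2, the form of $P'$ is $3g$, where $g$ is an integral binary form with discriminant divisible by 3.

Both $v_2$ and $v_3$ lie in $P'$. Indeed, the $P$-component of $v_2$ has norm 0 or 3, and $P$ does not represent 3. As for $v_3$, the integer $2B(v_3,z)$ is a multiple of 9 of absolute value at most 6, so it is zero. The $P$-component of $v_3$ therefore lies in $P\cap z^\perp=\mathbb Zv_4$ and has norm at most 9, so it vanishes.

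Now $g(v_2)=1$ and $2B(v_2,P')=3\mathbb Z$. So in a basis starting with $v_2$, the middle coefficient of $g$ is odd, and $g\cong s^2+st+mt^2$ for some $m\ge1$. Since $g(v_3)=3$, we have $m\le3$. Since $3\mid4m-1$, we have $m=1$. Hence the form of $M$ is equivalent to $f_0$.

### 6.2. $L$ is a multiple of $M$

Fix a prime $q\ne3$. We first claim that *$O(L_q)$ is transitive on the vectors of norm 1 in $M_q$.* Given such a vector $y$, apply Lemma 2 to $L$, using $y$ at $q$ and $z$ at all other primes. By (M1), the resulting vector lies in $M$. The only vectors of norm 1 in $M$ are $\pm z$, so $y\in O(L_q)z$. This proves the claim.

The form $2B$ has determinant $3^6$ on $M$, so it is unimodular on each block of $M_q$. These blocks are therefore four lines of unit norm if $q$ is odd, and two even planes with $c$ a unit if $q=2$.

Write $L_q=\perp J_i$ and $M_q=\perp q^{k_i}J_i$ as in §4, and suppose the $k_i$ are not all equal. Let $k$ be their maximum. Write $M_q=U\perp U'$, where $U$ is the sum of the blocks with $k_i=k$. Then $O(L_q)$ preserves both

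$$U+qM_q=q^kL_q+qM_q\qquad\text{and}\qquad U'+qM_q=\{y\in M_q:2B(y,U+qM_q)\subseteq q\mathbb Z_q\}.$$

Interchanging $U$ and $U'$ if necessary, assume that $U$ has rank 2 or 3. By (F2), $U$ contains a vector of norm 1.

There is also a vector of norm 1 in $M_q$ outside $U+qM_q$. If $U'$ has rank 2, take one in $U'$. If $U'=\mathbb Z_qy'$, then $q$ is odd and $U$ has rank 3, so we can take $y+y'$ with $y\in U$ of norm $1-Q(y')$. This contradicts transitivity.

So $L_q$ is a scalar multiple of $M_q$ for every $q$, and $L=\lambda M$ for some $\lambda\in\mathbb Q_{>0}$. The original form $f$ is therefore equivalent to a positive rational multiple of $f_0$. Both forms are primitive, so the multiple is 1. This proves the Theorem. ∎
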